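# Heavy neutrino mixing in the T2HK: a sharp limit on the discovery potential and an upstream detector that reaches it

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well a muon-neutrino beam can reveal the mixing of heavy isospin-singlet neutrinos, and where a detector should be placed for that purpose. Abe, Asano, Haba and Yamada found by simulation that the T2HK loses its sensitivity to the non-unitarity parameter $\alpha_{21}$ for ${\rm Arg}\,\alpha_{21}\simeq\delta_{CP}\pm\pi/2$, and that a detector in Korea or at Oki does not restore it. We prove upper bounds on the information about $\alpha_{21}$ for any baseline, spectrum and density profile. One of them limits the information per unit detector mass independently of the baseline. This limit is sharp, and it is approached 15–30 km from the source. We compute the neutrino–antineutrino asymmetry there with an explicit error bound, to all orders in the non-unitarity and for any density profile. The asymmetry measures the component of $\alpha_{21}$ that the T2HK misses, and it leads to a lower bound on the significance that holds for all phases. For $|\alpha_{21}|=3.5\times10^{-3}$ and a narrow beam, a 10 kton detector gives more than $5\sigma$ at the formerly blind phases if backgrounds are neglected, as in the earlier study. With percent-level backgrounds, a 187 kton detector gives $3.9\sigma$ before systematic errors.

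## 1 Introduction

Isospin-singlet neutrinos that are too heavy to be produced in a beam still affect oscillations, because they leave the three light states with a non-unitary mixing matrix. This matrix can be written as [1]

$$
N=TU,\qquad T=\begin{pmatrix}\alpha_{11}&0&0\\ \alpha_{21}&\alpha_{22}&0\\ \alpha_{31}&\alpha_{32}&\alpha_{33}\end{pmatrix},\tag{1}
$$

where $U$ is the PMNS matrix and $0<\alpha_{ii}\le1$. The channel $\nu_\mu\to\nu_e$ mainly probes $\alpha_{21}$.

Abe, Asano, Haba and Yamada [2] simulated three set-ups in the J-PARC beam: the T2HK, the T2HKK with a second detector in Korea, and the T2HK with a 10 kton detector at Oki. Their first aim was to find the largest possible significance of heavy neutrino mixing and its dependence on the phases. For $|\alpha_{21}|=3.5\times10^{-3}$, the significance can exceed $3\sigma$ when ${\rm Arg}\,\alpha_{21}\simeq\delta_{CP}$, but drops considerably when ${\rm Arg}\,\alpha_{21}\simeq\delta_{CP}\pm\pi/2$. Neither second site cures this, although both protect the mass hierarchy measurement.

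Later fits to oscillation data give $|\alpha_{21}|<0.013$ at 90% C.L. [3]. Projected limits are about $5\times10^{-3}$ at $2\sigma$ for the T2HK [4] and 0.017 at 90% C.L. for DUNE [5]; see also Ref. [6]. Other approaches use the zero-distance effect at near detectors [7] or the shape of the T2HK spectrum [8]. All of these are numerical studies of particular set-ups. Electroweak and flavor data constrain heavy neutrinos more tightly, and now exclude the benchmark of Ref. [2] in the usual seesaw models [9]. We are concerned with the direct oscillation test, and keep that benchmark as a yardstick.

Our purpose is to find the best that any placement of a detector can do, and a placement that does it. The difficulty is visible in vacuum for $\Delta m^2_{21}=0$. With $u=U_{e3}U^*_{\mu3}$ and $\Delta=\Delta m^2_{31}L/(4E)$, the appearance probabilities to first order in $\alpha_{21}$ are

$$
P,\ \bar P=4\Big[|u|^2-(1-2|U_{e3}|^2)\,{\rm Re}(\alpha_{21}u)\Big]\sin^2\Delta\ \pm\ 2\,{\rm Im}(\alpha_{21}u)\sin2\Delta .\tag{2}
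$$

The real part of $\alpha_{21}u$ acts as a shift of $\theta_{13}$. The imaginary part has a signature of its own, but it vanishes at the first oscillation peak, where the T2HK operates. A longer baseline recovers this term at the cost of flux. A shorter baseline recovers it and gains flux.

That such a term is linear in $L$, and favors short baselines, was pointed out by Gonzalez-Garcia, Grossman, Gusso and Nir for new production and detection interactions [10]. Fernández-Martínez, Gavela, López-Pavón and Yasuda applied it to non-unitarity in $\nu_\mu\to\nu_\tau$ at a neutrino factory [11]. We take that idea from them. What we add is the following.

**(a)** The information about $\alpha_{21}$ obeys upper bounds that hold for every experiment. At leading order, none of the three set-ups of Ref. [2] can reach $3\sigma$ for all phases.

**(b)** With backgrounds, the information per unit detector mass has a limit that is independent of the baseline. A detector well upstream of the first peak attains it up to a factor between 0.68 and 0.998, depending on $\delta_{CP}$.

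**(c)** The asymmetry in that detector is a null test of unitarity, with an explicit error bound covering all nine parameters of $T$ and every density profile. Added to the T2HK, it removes the blind phases.

Section 2 sets up the formalism. Section 3 derives (a)–(c) and evaluates them for the benchmark. Section 4 is a summary, and two appendices contain the longer proofs. No simulation is used.

## 2 Formalism for heavy neutrino mixing in matter

We rotate the light mass eigenstates by $U$ and call the resulting orthonormal basis $|e\rangle,|\mu\rangle,|\tau\rangle$. Up to a multiple of the unit matrix, the Hamiltonian [2,12] is

$$
H(x)=K+\alpha_{11}^2V_{cc}(x)\,\Pi+V_n(x)\,(1-T^\dagger T),\qquad
K=\frac{U\,{\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})\,U^\dagger}{2E}.\tag{3}
$$

Here $\Pi=|e\rangle\langle e|$, and $V_n=-V_{nc}$ is minus the neutral-current potential. We take isoscalar matter, $V_n=V_{cc}/2$, with an arbitrary profile, and define

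$$
v=\tfrac12L\max_xV_{cc}(x).\tag{4}
$$

For other compositions, every statement below holds with $V_{cc}$ in Eq. (4) replaced by $\max(V_{cc},2V_n,2|V_{cc}-V_n|)$.

Let $S$ be the evolution operator of $H$ from $0$ to $L$. We normalize the produced and detected states, as appropriate when fluxes and cross sections are taken from data [12]. Then, exactly,

$$
P=|A|^2,\qquad A=c\,S_{e\mu}+\alpha^*S_{ee},\qquad
\alpha=\frac{\alpha_{21}}{\sqrt{\alpha_{22}^2+|\alpha_{21}|^2}},\qquad c=\sqrt{1-|\alpha|^2}.\tag{5}
$$

The convention of Ref. [2] has an additional overall factor $\alpha_{11}^2$. Complex conjugation of the antineutrino equation shows that $\bar P$ is given by Eq. (5) with $K\to-K$.

The vacuum element

$$
2E\,K_{e\mu}=s_{13}c_{13}s_{23}\,e^{-i\delta_{CP}}\Delta m^2_{ee}+c_{13}c_{23}s_{12}c_{12}\,\Delta m^2_{21},\qquad
\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21},\tag{6}
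$$

fixes two real components of $\alpha$:

$$
\alpha_\parallel+i\alpha_\perp=c\,\alpha\,K_{e\mu}/k,\qquad k=|K_{e\mu}|.\tag{7}
$$

The first term of Eq. (6) dominates, so the blind phases are those where $\alpha$ is almost purely $\alpha_\perp$.

We will often use Duhamel's inequality for two Hermitian Hamiltonians,

$$
\|S-S'\|\le\int_0^L\|H-H'\|\,dx .\tag{8}
$$

In Appendix A we derive from it that, for unitary mixing and any density profile,

$$
|S_{e\mu}|\le hL,\qquad
2E\,h=c_{23}s_{12}c_{12}\Delta m^2_{21}+s_{23}s_{13}\sqrt{c_{13}^2(\Delta m^2_{ee})^2+s_{12}^2c_{12}^2(\Delta m^2_{21})^2}.\tag{9}
$$

Finally, we need the following quantities:

- $u_i=U_{ei}U^*_{\mu i}$ and $w_i=|U_{ei}|^2$;
- $\phi_{ij}=\Delta m^2_{ij}L/(2E)$ and $\Phi=\max|\phi_{ij}|$;
- $g$, the larger of $(|K_{e\mu}|^2+|K_{e\tau}|^2)^{1/2}$ and $(|u_2|\Delta m^2_{21}+|u_3||\Delta m^2_{31}|)/(2E)$;
- $\epsilon$, the difference between the largest and smallest eigenvalues of $T^\dagger T$;
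- the Jarlskog invariant $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta_{CP}$.

## 3 Significance of heavy neutrino mixing and its dependence on the baseline

We first fix the benchmark. We then bound the significance from above for every experiment, and from below for an upstream detector.

### 3.1 Benchmark model

We use the inputs of Ref. [2]:

- $\alpha_{11}=0.992573$, $\alpha_{22}=0.999589$, $|\alpha_{21}|=0.003494$, $\alpha_{33}=1$ and $\alpha_{31}=\alpha_{32}=0$;
- $s_{12}^2=0.304$, $s_{13}^2=0.0219$ and $\Delta m^2_{21}=7.53\times10^{-5}\,{\rm eV}^2$;
- $s_{23}^2=0.51\ (0.50)$ and $|\Delta m^2_{32}|=2.44\ (2.51)\times10^{-3}\,{\rm eV}^2$ for the normal (inverted) hierarchy.

For all $\delta_{CP}$ and both hierarchies, these give

$$
2Ek\ge2.30\times10^{-4}\,{\rm eV}^2,\quad 2Eh\le2.85\times10^{-4}\,{\rm eV}^2,\quad 2Eg\le3.67\times10^{-4}\,{\rm eV}^2,\tag{10}
$$

together with $|J|\le0.0333$, $|\alpha|\le0.0035$ and $\epsilon\le0.0158$. As $\delta_{CP}$ varies, $k^2/h^2$ ranges from 0.68 to 0.998. The second term of Eq. (6) changes the phase of $K_{e\mu}$ by at most $5.5^\circ$. Hence $|\alpha_\perp|\ge3.47\times10^{-3}$ at ${\rm Arg}\,\alpha_{21}=\delta_{CP}\pm\pi/2$.

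We also take the exposure of Ref. [2], $27\times10^{21}$ protons on target in each horn mode. For 374 kton at Kamioka, it gives $21\times10^4$ events in the neutrino mode and $7.5\times10^4$ in the antineutrino mode. We read the tabulated numbers as unoscillated counts, since those for Oki and Korea scale as mass$/L^2$.

### 3.2 Upper bounds for any experiment

Divide the appearance data into bins $j$ of definite baseline and energy, with neutrinos and antineutrinos separated. The expected count is $n_j(P_j+b_j)$. Here $n_j$ is the count for $P=1$, and $n_jb_j$ is a background independent of $\alpha$. As in Ref. [2], we use

$$
\chi^2=\sum\frac{(N^{\rm true}-N^{\rm fit})^2}{N^{\rm true}},
$$

where the fit assumes unitarity.

Switch on $\alpha_{21}$ alone and hold the standard parameters at their true values. To leading order,

$$
\chi^2=\sum_j\frac{n_j(\delta P_j)^2}{P_j+b_j}=I_\parallel\alpha_\parallel^2+2I_\times\alpha_\parallel\alpha_\perp+I_\perp\alpha_\perp^2 .\tag{11}
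$$

This defines the Fisher information matrix $I$. Merging bins, fitting further parameters and adding systematic errors can only lower it. For every phase $\chi^2\le|\alpha|^2\,{\rm tr}\,I$, and for the least favorable phase $\chi^2$ is at most half of this. The zero-distance effect enters $\chi^2$ at order $|\alpha|^4$ and is not described by $I$.

**Proposition 1.** *The following hold for arbitrary baselines, spectra and density profiles.*

*(i) The information obeys*

$$
{\rm tr}\,I\le4\sum_jn_j(1+v_j)^2\frac{P_j}{P_j+b_j}.\tag{12}
$$

*(ii) If all $b_j>0$, then*

$$
{\rm tr}\,I\le4\sum_jn_jL_j^2\left[\frac{h_j^2}{b_j}+\frac{v_j^2}{L_j^2}\right].\tag{13}
$$

*Conversely, $I_\perp\to4\sum_jn_jL_j^2k_j^2/b_j$ as $L_j\to0$ at fixed $n_jL_j^2$ and $b_j$.*

*(iii) Let $U$ be free in the fit, and include $\nu_\mu$ disappearance data with the same $n_j$. If $N_\mu=\sum_jn_jP_{\mu\mu,j}$ is the number of surviving muon events, then to leading order*

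$$
\sqrt{\min\chi^2}\le2|\alpha|\left(\sqrt{N_\mu}+\sqrt{\textstyle\sum_jn_jv_j^2}\right).\tag{14}
$$

*Proof.* We bound the information by the change of the amplitude, as in quantum estimation theory [13].

(i) To first order, $1-T^\dagger T=-\alpha|\mu\rangle\langle e|-\alpha^*|e\rangle\langle\mu|$, which has norm $|\alpha|$. Equations (5) and (8) give

$$
\delta A=\alpha^*S_{ee}+r,\qquad|r|\le v|\alpha| .
$$

Hence $|\delta P|\le2\sqrt P\,(1+v)|\alpha|$. Since $\delta P$ is a real linear function of $(\alpha_\parallel,\alpha_\perp)$, each bin contributes a matrix of rank at most one. Its trace equals its largest value on the unit circle, which gives Eq. (12).

(ii) The function $P/(P+b)$ increases with $P$, so we may insert $P\le h^2L^2$ from Eq. (9). The Cauchy–Schwarz inequality

$$
(1+v)^2\le(b+h^2L^2)\left(\frac1b+\frac{v^2}{h^2L^2}\right)
$$

then gives Eq. (13). For small $L$ we have $S_{e\mu}=\mp iK_{e\mu}L+O(L^2)$, $S_{ee}=1+O(L)$ and $r=O(L)$, where the lower sign refers to antineutrinos. Thus $\delta P=\pm2kL\alpha_\perp+O(L^2)$ and $P=O(L^2)$, which proves the converse.

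(iii) We use the freedom to change the unitary factor in Eq. (1) [12]. Choose for the fit

$$
U'=\big(1+\alpha|\mu\rangle\langle e|-\alpha^*|e\rangle\langle\mu|\big)U,
$$

which is unitary to first order. Then $N=(1+\alpha^*|e\rangle\langle\mu|)U'$. The true and fitted Hamiltonians differ by $(V_{cc}-V_n)(\alpha|\mu\rangle\langle e|+{\rm h.c.})$. The appearance and disappearance amplitudes therefore differ by $\alpha^*S_{\mu\mu}+r_e$ and $r_\mu$, with $|r_e|^2+|r_\mu|^2\le v^2|\alpha|^2$. Each bin contributes at most $4n|\delta A|^2$ to $\chi^2$, and the triangle inequality gives Eq. (14). ∎

Table 1 evaluates Eq. (12) with $P/(P+b)\le1$. No knowledge of the spectra is needed. The Oki detector can add at most 0.41 to $\chi^2$ at fixed standard parameters. In all three set-ups, the least favorable phase gives $\chi^2<9$.

**Table 1.** Bounds from Eq. (12) for the benchmark $|\alpha_{21}|$. The last column bounds the error on any component of $\alpha$.

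| Set-up | $\sum n_j/10^4$ | $v$ | $\chi^2$, any phase | $\chi^2$, worst phase | Error |
|---|---|---|---|---|---|
| T2HK | 28.5 | 0.074 | $\le16.1$ | $\le8.1$ | $\ge0.87\times10^{-3}$ |
| T2HKK | 14.7, 4.8 | 0.074, 0.279 | $\le12.2$ | $\le6.1$ | $\ge1.00\times10^{-3}$ |
| T2HK+Oki | 28.5, 0.6 | 0.074, 0.173 | $\le16.5$ | $\le8.3$ | $\ge0.86\times10^{-3}$ |

Along a fixed direction from the source, $n_jL^2$ depends only on the detector mass and the exposure. Equation (13) is therefore a limit per unit mass that holds at every distance. Its second term is less than $10^{-3}$ of the first for $E=0.6$ GeV, $b\le0.015$ and crustal density. By the converse in (ii), a short baseline attains the limit up to the factor $k^2/h^2$.

For $E=0.6$ GeV and $b=0.01$, the short-baseline value of $I_\perp$ is at least seven times the bound (12) for the same mass at Kamioka.

### 3.3 The asymmetry in an upstream detector

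The converse in Proposition 1 assumes that the standard parameters are known. We now remove this assumption, and also the expansion in $\alpha$.

**Proposition 2.** *Assume $w_2\le0.6$, $w_3\le0.3$ and $\phi_{21}\le0.2\,\Phi$, as is amply true in nature. For every $T$ of the form (1), both hierarchies and every density profile,*

$$
P-\bar P=4kL\,\alpha_\perp-16c^2J\sin\frac{\phi_{21}}2\sin\frac{\phi_{31}}2\sin\frac{\phi_{32}}2+R,\tag{15}
$$

*where*

$$
|R|\le\bar R\equiv\tfrac23|\alpha|\,gL\,\Phi^2+2\eta\,(2hL+2|\alpha|+\eta),\tag{16}
$$

$$
\eta=\tfrac16\,gL\,v\,(\Phi+v+gLv)+v\left(|\alpha|+\frac\epsilon2\right).\tag{17}
$$

*Moreover, $P$ and $\bar P$ are at most $(hL+|\alpha|+\eta)^2$.*

The proof is given in Appendix B.

For unitary mixing, the $J$ term is at most $2|J|\phi_{21}\Phi^2=O(L^3)$, and $\bar R=O(L^4)$. An asymmetry linear in $L$ therefore cannot be fitted with any choice of standard parameters or density profile. The other eight real parameters of $T$ cannot cancel it beyond the amount allowed by Eq. (16).

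We place the detector on the straight line from J-PARC to Kamioka, so that it sees the same spectrum as the T2HK. On a spherical Earth of radius $R_E$, this line lies at a depth $L(295\,{\rm km}-L)/(2R_E)$. The depth is 0.3 km at $L=15$ km and 0.6 km at $L=30$ km.

### 3.4 $\chi^2$ analysis

A water Cherenkov detector does not separate neutrinos from antineutrinos. Let $f_\pm$ be the wrong-sign fractions of the unoscillated events in the two horn modes. In one energy bin, the counts $N_\pm$ have means $n_\pm(p_\pm+b_\pm)$, with

$$
p_+=(1-f_+)P+f_+\bar P,\qquad p_-=(1-f_-)\bar P+f_-P .
$$

The statistic

$$
X=\left(\frac{N_+}{n_+}-b_+\right)-\left(\frac{N_-}{n_-}-b_-\right)\tag{18}
$$

has mean $d\,(P-\bar P)$, where $d=1-f_+-f_-$. Thus $X/(4dkL)$ estimates $\alpha_\perp$. We average it over the energy bins with inverse-variance weights, and denote the variance of the average by $\sigma^2$. We also define the largest offset that a unitary fit can exploit, $B$:

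$$
\frac1{\sigma^2}=\sum_{\rm bins}\frac{(4dkL)^2}{(p_++b_+)/n_++(p_-+b_-)/n_-},\qquad
B=\max_{\rm bins}\frac{4J_{\max}\phi_{21}\Phi^2+\bar R+\bar R_0}{4kL}.\tag{19}
$$

Here $k$ and $\bar R$ refer to the true parameters. $J_{\max}$ bounds $|J|$ in both the truth and the fit. $\bar R_0$ is the largest value of Eq. (16), at $\alpha=\epsilon=0$, among the fitted parameters.

**Proposition 3.** *Every unitary fit to the upstream data has*

$$
\chi^2\ge\frac{(|\alpha_\perp|-B)_+^2}{\sigma^2},\tag{20}
$$

*where $(y)_+=\max(y,0)$. Suppose further that the minimized $\chi^2$ of the T2HK has the leading-order form (11), with any treatment of its nuisance parameters. Let $Z_\parallel=|\alpha|\sqrt{I_\parallel}$ be its significance at $\alpha_\perp=0$. Then, to the same order, the combined significance $Z=\sqrt{\min\chi^2}$ obeys, for every phase,*

$$
Z\ge\frac{Z_\parallel-B\sqrt{{\rm tr}\,I}}{\sqrt{1+\sigma^2\,{\rm tr}\,I}} .\tag{21}
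$$

*Proof.* By Proposition 2, the true and fitted means of the averaged statistic differ by at least $|\alpha_\perp|-B$. By the Cauchy–Schwarz inequality, $\chi^2$ is at least the squared difference of the means of any linear statistic, divided by its variance. This gives Eq. (20).

Let $z$ be the significance of the T2HK alone, and let $y=(|\alpha_\perp|-B)_+/\sigma$. Then $Z^2\ge z^2+y^2$. The square root of the form (11) is a seminorm, so

$$
\sqrt{I_\parallel}\,|\alpha_\parallel|\le z+\sqrt{I_\perp}\,|\alpha_\perp|,\qquad|\alpha_\perp|\le\sigma y+B .
$$

The vector $\sqrt{I_\parallel}\,(|\alpha_\parallel|,|\alpha_\perp|)$ is therefore bounded componentwise by

$$
z\,(1,0)+(\sigma y+B)\big(\sqrt{I_\perp},\sqrt{I_\parallel}\big).
$$

Taking lengths gives

$$
Z_\parallel\le z+(\sigma y+B)\sqrt{{\rm tr}\,I}\le Z\sqrt{1+\sigma^2\,{\rm tr}\,I}+B\sqrt{{\rm tr}\,I},
$$

which is Eq. (21). ∎

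Consider pure beams with equal statistics and equal backgrounds, so that $d=1$, $n_\pm=n/2$ and $b_\pm=b$. At $\alpha=0$, Eqs. (9) and (19) give

$$
\frac1{\sigma^2}\ge\sum_{\rm bins}\frac{4nk^2L^2}{b+h^2L^2}.
$$

At $L=15$ km, $E=0.6$ GeV and $b=0.01$, this is about 97% of the short-baseline value in Proposition 1(ii). The asymmetry thus keeps nearly all the available information while needing no precise value of any standard parameter.

To obtain numbers, we approximate the beam by a line at $E=0.6$ GeV and scale the Kamioka counts by mass$/L^2$. We assume a density of at most $2.6\,{\rm g/cm^3}$ and $d=0.8$. When backgrounds are included, we assume $b_+=0.010$ and $b_-=0.015$. In the fit, $\delta_{CP}$ and the hierarchy are free. We use the least favorable values in Eq. (10) and the upper bound on $P$ from Proposition 2.

For example, at $L=14.75$ km,

$$
kL\ge0.01432,\quad hL\le0.01776,\quad gL\le0.02287,\quad\Phi\le0.1567,\quad v\simeq0.00369,\quad\eta\le4.44\times10^{-5}.
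$$

It follows that $2J_{\max}\phi_{21}\Phi^2\le7.67\times10^{-6}$, $\bar R\le5.09\times10^{-6}$ and $\bar R_0\le0.17\times10^{-6}$. The results are collected in Table 2.

**Table 2.** Upper bounds on the statistical error and offset for $\alpha_\perp$, in units of $10^{-3}$, for the narrow beam described in the text.

| $L$ (km) | 14.75 | 29.5 | 59 |
|---|---|---|---|
| $\sigma$, 10 kton, no background | 0.61 | 1.11 | 2.13 |
| $\sigma$, 187 kton, with background | 0.79 | 0.81 | 0.92 |
| $B$ | 0.36 | 1.33 | 5.24 |
| $B$, if the $J$ term is known | 0.10 | 0.26 | 0.96 |
| Shift caused by an error $10^{-4}$ in $X$ | 2.2 | 1.1 | 0.55 |

We draw three conclusions.

**(A)** Without backgrounds, as in Ref. [2], a 10 kton detector at 14.75 km gives at least $(3.47-0.36)/0.61\simeq5.1\sigma$ at ${\rm Arg}\,\alpha_{21}=\delta_{CP}\pm\pi/2$. By Table 1, this is more than any of the three earlier set-ups can obtain from $\alpha_{21}$ at any phase. The same mass placed at Oki does not help at these phases [2].

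With ${\rm tr}\,I\le1.32\times10^6$, Eq. (21) gives for all phases

$$
Z\ge0.81\,(Z_\parallel-0.42).\tag{22}
$$

The worst phase now retains most of the significance that the T2HK has where it performs well.

These results do not rely on an exactly monochromatic beam. Suppose the events have any spectrum within 0.4–0.8 GeV, with the same shape in both modes. Then $\sigma$ grows by at most $4/3$ and $B$ by at most $9/4$, so the blind phases remain above $3\sigma$.

**(B)** With backgrounds, $\sigma$ is nearly independent of $L$, as Eq. (13) anticipates, and a larger mass is needed. A 10 kton detector has $\sigma\simeq3.4\times10^{-3}$. A 187 kton detector, the size considered for Korea, gives $3.9\sigma$ at the blind phases. The coefficient in Eq. (22) becomes 0.74.

The $2\sigma$ reach of the larger detector is $|\alpha_\perp|\simeq B+2\sigma\simeq1.9\times10^{-3}$. The projections quoted in Section 1 are $5\times10^{-3}$ or more, although they refer to the modulus and include systematic errors.

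Systematic errors decide the choice of baseline. The backgrounds and the relative normalization of the two modes must be calibrated with a near detector. At 29.5 km, with the $J$ term known, an error of $5\times10^{-5}$ in $X$ leaves a significance of about $3.3\sigma$. This error is 0.5% of $b_+$. We have not shown that such a calibration can be achieved.

**(C)** The upstream asymmetry does not measure $\alpha_\parallel$. Equation (2) shows that this component is tied to $\theta_{13}$ at every baseline, up to solar and matter corrections. If $U$ is free, Eq. (14) limits the T2HK to $2.2\sigma$ when a quarter of the muon events survive, and to $0.3\sigma$ when none do. The value of $Z_\parallel$ therefore depends on external measurements of the mixing angles, whereas Eq. (20) needs only rough upper bounds on them.

Equations (12) and (14) also limit how strongly $\alpha_{21}$ can favor the wrong mass hierarchy, because that preference cannot exceed $\min\chi^2$ for the true hierarchy. We do not propose the upstream detector as a replacement for Oki or Korea in measuring the hierarchy.

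## 4 Summary

We have bounded the discovery potential for heavy neutrino mixing in $\nu_\mu\to\nu_e$ experiments for all baselines, spectra and density profiles. At leading order, the T2HK, the T2HKK and the T2HK with an Oki detector cannot reach $3\sigma$ for all phases of the benchmark $\alpha_{21}$. With backgrounds, the information per unit detector mass obeys the baseline-independent limit (13). A short baseline attains this limit up to the factor $k^2/h^2$.

The asymmetry 15–30 km from J-PARC measures the component of $\alpha_{21}$ to which the T2HK is blind. Its error bound holds to all orders in the non-unitarity. Combined with the T2HK, it gives the phase-independent guarantee (21), which removes the loss of sensitivity found in Ref. [2].

The propositions hold for any spectrum. The significances quoted for the upstream detector rest on the stated narrow-beam and background assumptions, and a design for a real detector would require a simulation with energy resolution and systematic errors.

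## Appendix A

We prove Eq. (9). Write $U=R_{23}\Gamma R_{13}\Gamma^\dagger R_{12}$, with real rotations $R_{ij}$ and $\Gamma={\rm diag}(1,1,e^{i\delta_{CP}})$. The matrix $R_{23}\Gamma$ commutes with $\Pi$. In the basis that it defines, the Hamiltonian for unitary mixing is $K'+V_{cc}\Pi$, with off-diagonal elements

$$
2EK'_{12}=c_{13}s_{12}c_{12}\Delta m^2_{21},\qquad
2EK'_{13}=s_{13}c_{13}\Delta m^2_{ee},\qquad
2EK'_{23}=-s_{13}s_{12}c_{12}\Delta m^2_{21}.
$$

Its evolution operator $S'$ satisfies $S_{e\mu}=c_{23}S'_{12}+s_{23}e^{-i\delta_{CP}}S'_{13}$.

Fix $m=2$ or $3$, and delete the off-diagonal elements in row and column $m$. This decouples state $m$, and changes the Hamiltonian by an operator of norm

$$
\gamma_m=\Big(\sum_{l\ne m}|K'_{lm}|^2\Big)^{1/2}.
$$

Equation (8) gives $|S'_{1m}|\le\gamma_mL$. Hence $|S_{e\mu}|\le(c_{23}\gamma_2+s_{23}\gamma_3)L=hL$. The argument is unchanged under $K\to-K$.

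## Appendix B

We prove Proposition 2, first in vacuum and then in matter.

**Vacuum.** Here $S_{e\mu}=\sum_iu_ie^{-i\phi_{i1}}$ and $S_{ee}=\sum_jw_je^{-i\phi_{j1}}$. Under $K\to-K$, the term $|S_{ee}|^2$ is even, and $|S_{e\mu}|^2$ gives the standard $J$ term of Eq. (15). The interference term $2c\,{\rm Re}(\alpha S_{e\mu}S_{ee}^*)$ contributes

$$
4c\,{\rm Im}\Big(\alpha\sum_{i,j}u_iw_j\sin\phi_{ij}\Big)
$$

to $P-\bar P$. Since $\sum_iu_i=0$ and $\sum_jw_j=1$, we have $\sum_{i,j}u_iw_j\phi_{ij}=K_{e\mu}L$. The linear part of the sines therefore gives $4kL\alpha_\perp$.

With $F(\phi)=\phi-\sin\phi$, the remaining sum is, up to a sign,

$$
\sum_{i=2,3}u_i\sum_jw_j\big[F(\phi_{ij})-F(\phi_{1j})\big].
$$

From $0\le F'\le\phi^2/2$ we obtain

$$
|F(p)-F(q)|\le\tfrac16|p^3-q^3|=\tfrac16|p-q|\big[(p-q)^2+3pq\big].
$$

The inner sum is thus at most $\tfrac16|\phi_{i1}|\,(\phi_{i1}^2+3w_l\phi_{il}\phi_{1l})$ in modulus, where $l$ is the index different from $1$ and $i$. The last bracket is at most $\Phi^2$ in each case:

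- For $i=2$, it is at most $(0.04+3w_3)\Phi^2$.
- For $i=3$ and the normal hierarchy, it is at most $\phi_{31}^2$.
- For $i=3$ and the inverted hierarchy, it equals $(\Phi-\phi_{21})^2+3w_2\Phi\phi_{21}$, and $3w_2\Phi\le2\Phi-\phi_{21}$.

The remaining sum is therefore at most $gL\Phi^2/6$. This gives the first term of Eq. (16).

**Matter.** Let $A_0$ be the vacuum amplitude. We show that $\big||A|-|A_0|\big|\le\eta$.

The amplitude (5) is a matrix element of $S$ between unit vectors. After subtracting a multiple of the unit matrix, the last term of Eq. (3) has norm $V_n\epsilon/2$. By Eq. (8), dropping it changes $|A|$ by at most $v\epsilon/2$.

To remove the charged-current term, define $\theta(x)$ by

$$
\theta'=\alpha_{11}^2V_{cc},\qquad\int_0^L\theta\,dx=0,
$$

and set $\Theta(x)=\int_0^x\theta\,dx'$. Since $0\le\theta'\le2v/L$ and $\Theta(0)=\Theta(L)=0$,

$$
|\theta|\le v,\qquad|\Theta(x)|\le\frac{v\,x(L-x)}L,\qquad
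\int_0^L\theta^2dx=\frac1{2L}\iint[\theta(x)-\theta(y)]^2dx\,dy\le\frac{v^2L}3.\tag{23}
$$

The evolution operator is $e^{-i\theta(L)\Pi}\,\tilde S(L)\,e^{i\theta(0)\Pi}$, where $\tilde S$ is generated by $\tilde H=e^{i\theta\Pi}Ke^{-i\theta\Pi}$. The left factor only changes the phase of $A$. The right factor multiplies $\alpha^*$ by $e^{i\theta(0)}$, which changes $A$ by at most $v|\alpha|$.

It remains to compare $\tilde S$ with $S_0(x)=e^{-iKx}$. Put $G=\Pi K(1-\Pi)$, so that $\|zG+z^*G^\dagger\|\le|z|g$ for any complex $z$. Then

$$
\tilde H-K=(e^{i\theta}-1)G+{\rm h.c.}=\theta\,C+D,\qquad C=i(G-G^\dagger),
$$

with $\|C\|\le g$, $\|D\|\le g\theta^2/2$ and $\|\tilde H-K\|\le gv$. Duhamel's formula reads

$$
\tilde S(L)-S_0(L)=-i\int_0^LS_0(L-x)\,(\theta C+D)\,\tilde S(x)\,dx .
$$

By Eq. (23), the term with $D$ has norm at most $gLv^2/6$.

For the term with $C$, let $Y(x)=S_0(L-x)\,C\,\tilde S(x)$. Its derivative is

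$$
Y'=iS_0(L-x)\big([K,C]-C(\tilde H-K)\big)\tilde S(x).
$$

The eigenvalues of $K$ span an interval of length $\Phi/L$, so $\|Y'\|\le g(\Phi/L+gv)$. Integration by parts leaves no boundary term, and gives

$$
\Big\|\int_0^L\theta Y\,dx\Big\|\le\int_0^L|\Theta|\,\|Y'\|\,dx\le\tfrac16\,gL\,v\,(\Phi+gLv).
$$

Adding the four contributions gives Eq. (17). The same bound holds for antineutrinos.

Finally, Eq. (9) gives $|A_0|\le hL+|\alpha|$. Each of $P$ and $\bar P$ therefore differs from its vacuum value by at most $\eta\,(2hL+2|\alpha|+\eta)$, and is at most $(hL+|\alpha|+\eta)^2$. This gives the second term of Eq. (16) and completes the proof. ∎
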